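# The sharp threshold for a nonlocal isoperimetric problem on $\mathbb H^n$ with weak repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The liquid drop conjecture concerns the sum of the perimeter and the Riesz energy $\gamma\iint d^{-\alpha}$. It predicts that balls are minimizers up to the volume at which one ball ties with two distant balls, and that no minimizer exists beyond it. We decide the conjecture in hyperbolic space $\mathbb H^n$ for every $n\ge2$, every $0<\alpha<n$ and all sufficiently small $\gamma>0$. It is true if $n\ge4$, or if $n=3$ and $\alpha\le\frac12$. In all other cases it is false, and there are minimizers which are not balls.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Basic properties of minimizers. 4. Geodesic ball as the minimizer for $n\ge4$. 5. Geodesic ball as the minimizer for $n=3$. 6. Existence and nonexistence of minimizers. Appendix A. A compactness lemma.

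## 1. Introduction

Fix $n\ge2$, $\alpha\in(0,n)$ and $\gamma>0$. For a set $F\subset\mathbb H^n$ with volume $|F|$ and De Giorgi perimeter $P(F)$, put
$$\mathcal E(F)=P(F)+\gamma N(F),\qquad N(F)=I(F,F),\qquad I(F,G)=\int_F\int_G\frac{dx\,dy}{d(x,y)^\alpha}.$$
We study the problem
$$E(m)=\inf_{|F|=m}\mathcal E(F).\tag{1.1}$$

In $\mathbb R^3$ with $\alpha=1$ this is Gamow's model of the atomic nucleus. Balls minimize the first term and maximize the second. Let $e(m)$ be the energy of a ball of volume $m$, and define the critical volume $m_*$ by
$$e(m_*)=2e(m_*/2).\tag{1.2}$$
The following conjecture was formulated for $\mathbb R^n$.

**Conjecture 1.1** (cf. [CP, FN]). *For $m\le m_*$, balls are the unique minimizers of (1.1). For $m>m_*$, there is no minimizer.*

The following is known in $\mathbb R^n$.

- (a) Balls are the unique minimizers for small $m$ [KM1, KM2, F+], and minimizers exist for $m\le m_*$ [FN].
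- (b) There is no minimizer for large $m$ if $\alpha\le2$ [KM1, KM2, FKN, FN]. For $\alpha>2$ this is open; see [MPR].
- (c) The conjecture holds for small $\alpha$ [KM1, BC].
- (d) Chodosh and Gianocca [CG] recently proved it for $n=3$, $\alpha=1$. It has since been proved for $n=3$ and $\alpha$ near $1$ [GZ], and for $n=2$, $\alpha=1$ [G2].

The problem on $\mathbb H^n$ was introduced by Li and Yang [LY]. They proved that geodesic balls are the unique minimizers for small $m$, and that there is no minimizer for large $m$ if $\alpha<2$. This leaves open the intermediate volumes, and the large volumes when $\alpha\ge2$.

We decide Conjecture 1.1 on $\mathbb H^n$ for small $\gamma$. In this regime (1.2) has exactly one solution $m_*$ (Lemma 2.1).

**Theorem 1.2.** *Let $n\ge4$ and $0<\alpha<n$, or let $n=3$ and $0<\alpha\le\frac12$. There is $\gamma_0=\gamma_0(n,\alpha)>0$ such that for $0<\gamma<\gamma_0$:*

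1. *if $0<m\le m_*$, the geodesic balls of volume $m$ are minimizers of (1.1), and there are no others;*
2. *if $m>m_*$, problem (1.1) has no minimizer.*

In every remaining case the conjecture fails.

**Theorem 1.3.** *Let $n=2$, $0<\alpha<2$ and $0<\tau<1$, or let $n=3$, $\frac12<\alpha<3$ and $(2\alpha)^{-1/2}<\tau<1$. If $\gamma$ is small enough, depending on $n,\alpha,\tau$, then no geodesic ball of volume $m\ge\tau m_*$ is a minimizer. Moreover, for some volume $m\le\tau m_*$ there is a minimizer which is not a ball.*

**Remark 1.** Theorem 1.2 includes nonexistence for all exponents $2<\alpha<n$ when $n\ge4$, the range that is open in $\mathbb R^n$. Theorem 1.3 shows that the Euclidean theorems of [CG] and [G2] do not extend to $\mathbb H^3$ and $\mathbb H^2$.

**Remark 2.** By scaling, the theorems describe a fixed coupling constant in a sufficiently curved hyperbolic space. The critical balls are large. By Lemma 2.1, $m_*\asymp(|\log\gamma|^\alpha/\gamma)^{\frac{n-1}{n+1}}$ for $n\ge4$, and $m_*\asymp(|\log\gamma|^{1+\alpha}/\gamma)^{1/2}$ for $n=3$. We do not compute $\gamma_0$, and we do not decide the conjecture for large $\gamma$. The question raised in [LY] about $\alpha=2$ is settled for every $\gamma$ in Remark 3.

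The role of the dimension can be seen from the *excess perimeter*
$$W(F)=P(F)-(n-1)|F|.$$
For a large ball $B_R$, it has order $e^{(n-3)R}$ if $n\ge4$, order $R$ if $n=3$, and order $1$ if $n=2$. At the critical volume $\gamma N$ is comparable to $W$. A deformation of unit size costs about $e^{(n-3)R}$ in perimeter and lowers $\gamma N$ by a fraction of order $1/R$. So the perimeter wins if $n\ge4$ and loses if $n=2$, while for $n=3$ the constants matter.

To make this rigorous, one must exclude competitors that are far from balls. For $n\ge4$ and $\alpha>2$, cutting by hyperplanes does not suffice. We use instead a cut that creates no excess perimeter and loses only a little volume. It shows that every minimizer has nearly the diameter of a ball. For $n=3$ we show that minimizers are convex. The two terms of the energy then become the deficits in Onofri's inequality and in the logarithmic Hardy–Littlewood–Sobolev inequality on $\mathbb S^2$. Comparing these deficits gives the exponent $\frac12$.

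In §2 we study the energy of balls and prove two estimates that are uniform for large volumes. In §3 we collect properties of minimizers. In §4 and §5 we show that every minimizer is a ball. Both theorems are deduced in §6.

## 2. Preliminaries

Constants $c,C>0$ depend only on $n$ and $\alpha$ unless stated otherwise. Sets have finite volume and perimeter, and are identified up to null sets.

### 2.1. Polar coordinates

Given $o\in\mathbb H^n$, let $(\rho,\omega)$ be polar coordinates about $o$, and let $B_r=B_r(o)$. Let $\sigma$ be the uniform probability measure on $\mathbb S^{n-1}$, and let $\omega_{n-1}$ be the area of $\mathbb S^{n-1}$. With $S=|\omega-\omega'|/2$, the distance $d$ between $(\rho,\omega)$ and $(\rho',\omega')$ satisfies
$$\sinh^2\tfrac d2=\sinh^2\tfrac{\rho-\rho'}2+S^2\sinh\rho\sinh\rho'.\tag{2.1}$$
The right side is at least $S^2\sinh^2\frac{\rho+\rho'}2$. Therefore
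$$d\ge\max\{|\rho-\rho'|,\ S(\rho+\rho'),\ \rho+\rho'+2\log S\}.\tag{2.2}$$
We write $D_r(S)$ for the value of $d$ when $\rho=\rho'=r$.

Split the outer normal of $F$ as $\nu=\nu_\rho\nabla\rho+\nu_T$. Since $\Delta\rho=(n-1)\coth\rho$,
$$W(F)=\int_{\partial^*F}(1-\nu_\rho)\,d\mathcal H^{n-1}+(n-1)\int_F(\coth\rho-1)\,dx.\tag{2.3}$$
Both integrands are nonnegative. Let $W(F;X)$ denote the right side with both integrals restricted to $X$. Spheres about $o$ with their outer normal contribute nothing, so
$$W(F\cap B_t)=W(F;B_t)\le W(F).\tag{2.4}$$

### 2.2. The energy of geodesic balls

Let $b(r)=|B_r|$. For $m=b(r)$ put
$$\xi(m)=P(B_r),\qquad \zeta(m)=W(B_r),\qquad \beta(m)=N(B_r).$$
Thus $e=\xi+\gamma\beta$, and the isoperimetric inequality reads $W(F)\ge\zeta(|F|)$. We have
$$\zeta'(m)=(n-1)(\coth r-1),\qquad \zeta''(m)=\xi''(m)=-\frac{n-1}{\omega_{n-1}\sinh^{n+1}r}.$$
Put $\theta=\max\{0,\frac{n-3}{n-1}\}$. As $r\to\infty$,
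$$\zeta\sim c_nm^\theta\ \ (n\ge4),\qquad \zeta=4\pi r-2\pi+o(1)\ \ (n=3),\qquad \zeta\to2\pi\ \ (n=2).\tag{2.5}$$

Next, $\beta'(m)=2\int_{B_r}d(x,y)^{-\alpha}dx$ for $y\in\partial B_r$. If the ball grows while staying tangent to itself at $y$, its boundary moves with normal speed $2S^2$. Hence
$$\beta''(m)=4\int S^2D_r(S)^{-\alpha}\,d\sigma>0.$$
By (2.2) and dominated convergence, $\beta''\sim2(2r)^{-\alpha}$ as $r\to\infty$. So, as $m\to\infty$,
$$\beta(m)\sim m^2(2r)^{-\alpha},\qquad \frac{\zeta(tm)}{\zeta(m)}\to t^\theta,\qquad \frac{\beta(tm)}{\beta(m)}\to t^2,\tag{2.6}$$
where the last two limits hold in $C^2_{\rm loc}(0,\infty)$.

**Lemma 2.1.** *For small $\gamma$, equation (1.2) has exactly one positive solution $m_*$, and:*

1. *$e(m)>2e(m/2)$ for $m>m_*$;*
2. *$e(m)\le e(tm)+e((1-t)m)$ for $m\le m_*$ and $0\le t\le1$;*
3. *as $\gamma\to0$, $m_*\to\infty$ and $\gamma\beta(m_*)/\zeta(m_*)\to q_*:=2(2^{1-\theta}-1)$.*

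*Proof.* The sign of $e(m)-2e(m/2)$ is that of $\gamma-\Gamma(m)$, where
$$\Gamma(m)=\frac{2\zeta(m/2)-\zeta(m)}{\beta(m)-2\beta(m/2)}>0.$$
By (2.6), $\Gamma\sim q_*\zeta/\beta\to0$ and $m\Gamma'/\Gamma\to\theta-2<0$. So $\Gamma$ is strictly decreasing on $[m_0,\infty)$ if $m_0$ is large. On $(0,m_0]$ the ratio $\beta''/|\xi''|$ is bounded, so $e$ is strictly concave there for small $\gamma$. This proves everything except (2) for $m>m_0$.

Since $\beta$ is superadditive, it suffices to prove (2) when $\gamma=\Gamma(m)$ and $m$ is large. The functions
$$f_m(t)=\frac{e(tm)+e((1-t)m)-e(m)}{\zeta(m)}$$
then converge in $C^2_{\rm loc}(0,1)$ to
$$f(t)=t(1-t)\big[g(t)+g(1-t)-2g(\tfrac12)\big],\qquad g(t)=\frac{t^{\theta-1}-1}{1-t}.$$
The expansion of $g$ in powers of $1-t$ has positive coefficients, so $g''>0$. Thus $f>0$ away from $\frac12$, and $f''(\frac12)>0$. Since $f_m(\frac12)=f_m'(\frac12)=0$, we get $f_m\ge0$ on $[t_0,1-t_0]$ for any fixed $t_0>0$ and large $m$. For $t\le t_0$, concavity of $\zeta$ gives $f_m(t)\ge(\frac12t_0^{\theta-1}-C)t$. This is nonnegative if $t_0$ is small. ∎

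### 2.3. An isoperimetric-type inequality

By [LY, Theorem 1.2], there is $r_1=r_1(n,\alpha)\in(0,1]$ such that for $\gamma=1$ the balls of radius at most $r_1$ are the unique minimizers for their volume. The same holds for $\gamma<1$, because $\mathcal E$ is then a convex combination of $P$ and $P+N$. In the rest of §2 we assume
$$n\ge3,\qquad R\ge r_1,\qquad |F|=b(R),\qquad \delta=P(F)-P(B_R).$$

Estimates of the following type are due to Fusco and Julin [FJ] in $\mathbb R^n$, and to Bögelein, Duzaar and Scheven [BDS] in $\mathbb H^n$ for bounded $R$. We need a constant independent of $R$. As in [FMP], the proof begins by dividing $F$ into parts of equal volume.

**Proposition 2.2.** *There is a choice of $o$ such that*
$$\int_{\partial^*F}(1-\nu_\rho)\,d\mathcal H^{n-1}+\int_{F\Delta B_R}|\coth\rho-\coth R|\,dx\le C\delta.$$

*Proof. Step 1: the center.* Let $a_0,\dots,a_n\in\mathbb S^{n-1}$ be the vertices of a regular simplex. Let $\Sigma_i$ be the set of $\omega$ for which $\langle\omega,a_i\rangle=\max_j\langle\omega,a_j\rangle$. On $\Sigma_i$ we have $\langle\omega,a_i\rangle\ge1/n$.

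In the Poincaré ball, let $\mathcal C_i(o)$ be the geodesic cone with vertex $o$ and directions in $\Sigma_i$. The field $Y(o)=\sum_i|F\cap\mathcal C_i(o)|\,a_i$ is continuous. As $|o|\to1$, any compact set is seen from $o$ in directions approaching $-o/|o|$. So $\langle Y(o),o\rangle<0$ near the boundary, and $Y$ has a zero by Brouwer's theorem. We take it as $o$. Then $|F\cap\mathcal C_i|=b(R)/(n+1)$ for all $i$.

*Step 2: isoperimetry in $\Sigma_i$.* Let $\mathcal I$ be the isoperimetric profile of $(\mathbb S^{n-1},\sigma)$. Each $\Sigma_i$ is convex, with diameter $D<\pi$. We use [Mi, Corollary 1.4, Case 1], approximating $\Sigma_i$ by smooth convex domains. It bounds the normalized profile of $\Sigma_i$ from below by the infimum of the half-line profiles of the density $\sin^{n-2}t$ on subintervals of $[0,\pi]$ of length $D$.

Such an interval carries a fraction $\lambda\le\lambda_D<1$ of the total mass. A half-line of relative mass $v$ in it has normalized boundary measure $\lambda^{-1}\mathcal I(\lambda v+(1-\lambda)v')$ for some $v'\in[0,1]$. Since $\mathcal I^{(n-1)/(n-2)}$ is concave, this is at least $\lambda^{-1/(n-1)}\mathcal I(v)$. So the normalized profile of $\Sigma_i$ is at least $\kappa\mathcal I$ for some $\kappa=\kappa(n)>1$. This is the improvement of Bérard, Besson and Gallot [BBG].

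*Step 3: a change of radius.* Define $r=r(\rho)$ by $\sinh r=\kappa^{-1}\sinh\rho$, and set
$$\varphi(\rho)=\frac{dr}{d\rho}=\frac{\cosh\rho}{\sqrt{\kappa^2+\sinh^2\rho}}\le1,\qquad \Xi(y)=\kappa^{n-1}\xi(\kappa^{1-n}y).$$
We claim that every set $G$ satisfies
$$P(G)\ge\frac1{n+1}\sum_i\Xi\Big((n+1)\int_{G\cap\mathcal C_i}\varphi\Big).\tag{2.7}$$

By approximation, assume that $G$ is smooth and bounded, and that $\nu_T\ne0$ almost everywhere on $\partial G$. Let $v(\rho)$ be the fraction of $\mathcal C_i\cap\partial B_\rho$ occupied by $G$. It is locally absolutely continuous. The coarea formula on $\partial G$ and Step 2 give
$$(n+1)P(G;\mathcal C_i)\ge\omega_{n-1}\int_0^\infty\sinh^{n-2}\rho\,\sqrt{\kappa^2\mathcal I(v)^2+v'^2\sinh^2\rho}\;d\rho.$$
Let $G^*$ meet each sphere $\partial B_{r(\rho)}$ in a cap of fraction $v(\rho)$ about a fixed ray. Then
$$P(G^*)\le\kappa^{1-n}\omega_{n-1}\int_0^\infty\sinh^{n-2}\rho\,\sqrt{\kappa^2\varphi^2\mathcal I(v)^2+v'^2\sinh^2\rho}\;d\rho,$$
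and $|G^*|=\kappa^{1-n}(n+1)\int_{G\cap\mathcal C_i}\varphi$. Since $\varphi\le1$, the inequality $P(G^*)\ge\xi(|G^*|)$ proves (2.7).

*Step 4.* The function $\varphi$ is increasing, so Step 1 gives
$$(n+1)\int_{F\cap\mathcal C_i}\varphi=\int_{B_R}\varphi+(n+1)\int_{(F\Delta B_R)\cap\mathcal C_i}|\varphi-\varphi(R)|.$$
Also $\Xi(\int_{B_R}\varphi)=P(B_R)$ and $\Xi'\ge n-1$. Hence (2.7) yields
$$\delta\ge(n-1)\int_{F\Delta B_R}|\varphi-\varphi(R)|.$$

Let $X=\min\{1,2\rho/r_1\}\nabla\rho$. Since $\varphi'\asymp\sinh^{-2}\rho$ for $\rho\ge r_1/2$, and $\operatorname{div}X$ is bounded, we have $|\operatorname{div}X-(n-1)\coth R|\le C|\varphi-\varphi(R)|$ everywhere. Therefore
$$\tfrac12\int_{\partial^*F}(1-\nu_\rho)\le\int_{\partial^*F}(1-\langle X,\nu\rangle)=\delta+\int(\chi_{B_R}-\chi_F)\operatorname{div}X\le C\delta.$$
Finally, the divergence theorem gives $\int_{\partial^*F}(1-\nu_\rho)=\delta+(n-1)\int_{F\Delta B_R}|\coth\rho-\coth R|$. ∎

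### 2.4. Estimates for the nonlocal term

The proof of the next estimate starts from the calibration of a nonlocal energy by a foliation; compare [Ca].

**Proposition 2.3.**

1. $N(B_R)-N(F)\le Ce^{(n+1)R}R^{-\alpha}\delta$.
2. *If $\operatorname{diam}F\le2R+a$ with $a\ge0$, then* $N(B_R)-N(F)\le C(n,\alpha,a)\,e^{(n+1)R}R^{-\alpha-1}\delta$.

*Proof.* In case (1) put $K(d)=d^{-\alpha}$ and $\Theta=R^{-\alpha}$. In case (2) put $K(d)=(d^{-\alpha}-(2R+a)^{-\alpha})_+$ and $\Theta=R^{-\alpha-1}$, and let constants depend on $a$. Let $N_K$ be the energy with kernel $K$. In both cases $N(B_R)-N(F)=N_K(B_R)-N_K(F)$.

Take $o$ from Proposition 2.2 and put $\ell=r_1/2$. We first note that
$$\int_{B_{R+\ell}}K(d(x,y))\,dy\le C\Theta e^{(n-1)R}(1+R-\rho(x))\qquad(\rho(x)\le R),\tag{2.8}$$
$$\int S^2K(D_{R-\ell}(S))\,d\sigma\le C\Theta.\tag{2.9}$$
In case (1), the left side of (2.8) is largest at $x=o$, and (2.9) follows from (2.2). In case (2), use $K(d)\le\alpha d^{-\alpha-1}(2R+a-d)_+$ together with (2.2). For (2.8), treat separately the points with $d\le R/2$, which contribute at most $Ce^{(n-1)R/2}$. For (2.9), note that $S^{1-\alpha}(1+|\log S|)$ is integrable because $\alpha<n$.

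Let $h(r)=\int_{B_r}K(d(x,y))\,dx$ for $y\in\partial B_r$. Balls tangent at $y$ are nested, so $h$ is nondecreasing. With $F'=F\cap B_{R+\ell}$,
$$N_K(F')=2\int_{F'}h(\rho)-2Q,\qquad Q=\iint_{\rho(x)<\rho(y)}K(d(x,y))\,\chi_{F^c}(x)\chi_{F'}(y)\,dx\,dy.$$
Since $N_K(B_R)=2\int_{B_R}h(\rho)$ and $h$ is nondecreasing,
$$N_K(B_R)-N_K(F)\le2h(R)\,|F\setminus F'|+2Q.$$
When $|\rho-R|\ge\ell$ we have $|\coth\rho-\coth R|\ge ce^{-2R}(1+(R-\rho)_+)$. By (2.8) and Proposition 2.2, the first term on the right, and the part of $Q$ with $\rho(x)\le R-\ell$, are at most $C\Theta e^{(n+1)R}\delta$.

In the remaining part of $Q$ both points lie in the shell $|\rho-R|<\ell$. Write them as $(\rho,\omega)$ and $(\rho+z,\exp_\omega(\vartheta v))$, where $v$ is a unit tangent vector, $0<z<2\ell$ and $0<\vartheta<\pi$. Their distance is at least $\max\{z,D\}$, where $D=D_{R-\ell}(\sin\frac\vartheta2)$.

The path $t\mapsto(\rho+tz,\exp_\omega(t\vartheta v))$, $0\le t\le1$, starts outside $F$ and ends in $F$. With $s=\sinh R$, its velocity has radial part $z$ and tangential part of length at most $Cs\vartheta$. Integrate the positive part of the derivative of $\chi_F$ along these paths, and use that the geodesic flow of $\mathbb S^{n-1}$ preserves $d\omega\,dv$. This bounds the remaining part of $Q$ by
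$$C\int_{\partial^*F}\int_0^\pi\!\int_0^{2\ell}K(\max\{z,D\})\,(Cs\vartheta|\nu_T|-z\nu_\rho)_+\,s^{n-1}\vartheta^{n-2}\,dz\,d\vartheta\,d\mathcal H^{n-1}.$$

Where $\nu_\rho\ge\frac12$, integration in $z$ and (2.9) bound the inner double integral by $C\Theta s^{n+1}|\nu_T|^2$. Where $\nu_\rho<\frac12$, the region $z\le s\vartheta$ contributes at most $C\Theta s^{n+1}$, and the region $z>s\vartheta$ contributes at most $C\int_0^{2\ell}z^{n-\alpha}dz$. In both cases the inner double integral is at most $C\Theta e^{(n+1)R}(1-\nu_\rho)$. Proposition 2.2 completes the proof. ∎

Fix $c_0>0$ with $Cc_0<1$, where $C$ is the constant in Proposition 2.3(1). For small $\gamma$, let $R_0$ be the least number in $[r_1,\infty)$ with
$$\gamma e^{(n+1)R_0}R_0^{-\alpha}=c_0.\tag{2.10}$$
Then $R_0\to\infty$ as $\gamma\to0$, and we have proved the following.

**Corollary 2.4.** *For $n\ge3$ and small $\gamma$, balls are the unique minimizers for all $m\le b(R_0)$.*

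## 3. Basic properties of minimizers

Here $n\ge2$ and $\gamma>0$ are arbitrary. Put $\mathcal W=W+\gamma N$ and $w(m)=E(m)-(n-1)m$.

**Lemma 3.1.** *The function $w$ is nondecreasing, continuous and subadditive. If $\Omega$ is a minimizer of volume $V$, then for all sets $F_1,F_2$,*
$$\mathcal W(\Omega)\le\mathcal W(F_1)+\mathcal W(F_2)+\frac{2w(V)}V\big(V-|F_1|-|F_2|\big)_+.\tag{3.1}$$

*Proof.* Monotonicity follows from (2.4). In the upper half-space model, consider the map $(x',x_n)\mapsto(x',\lambda x_n)$ of [LY] with $\lambda<1$. It multiplies volumes by $t=\lambda^{1-n}>1$, multiplies perimeters by at most $t$, and does not decrease distances. Hence $w(tm)\le t^2w(m)$. This gives continuity, and also $w(m)\ge w(V)-2w(V)(V-m)_+/V$.

For subadditivity, truncate two competitors by (2.4) and move them far apart. Inequality (3.1) follows. ∎

The next lemma follows the method of Frank and Lieb [FL].

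**Lemma 3.2.** *For each $m>0$ there are at most countably many sets $\Omega^i$, each a minimizer for its own volume, with $\sum|\Omega^i|=m$ and $\sum\mathcal E(\Omega^i)=E(m)$.*

*Proof.* Constants here may depend on $\gamma$. Let $F_j$ be a minimizing sequence. Comparison with distant balls gives $P(F_j)\le C\max\{m,m^{(n-1)/n}\}$. Sum the Sobolev inequality over a cover by unit balls with bounded overlap. This gives
$$m\le C\sup_x|F_j\cap B_1(x)|^{1/n}\,(P(F_j)+m).$$
After applying isometries and passing to a subsequence, $F_j$ therefore converges locally to a set $\Omega^1$ of volume $m_1\ge c\min\{1,m\}$.

Choose $t_j\to\infty$ such that $|(F_j\cap B_{t_j})\Delta\Omega^1|\to0$ and $\mathcal H^{n-1}(F_j\cap\partial B_{t_j})\to0$. Cut $F_j$ along $\partial B_{t_j}$. Lower semicontinuity and Lemma 3.1 give
$$E(m)\ge\mathcal E(\Omega^1)+E(m-m_1)\ge E(m_1)+E(m-m_1)\ge E(m).$$
So $\Omega^1$ is a minimizer. Now repeat the argument with $m-m_1$. The remaining volume and its energy tend to $0$. ∎

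**Lemma 3.3.** *Let $\Omega$ be a minimizer of volume $V$, with $w(V)\le\Lambda V$. Then $|\Omega\cap B_1(x)|\ge c(n,\Lambda)$ for every $x$ in the support of $\chi_\Omega$. In particular $\Omega$ is bounded. Moreover,*
$$\gamma\int_\Omega\int_\Omega d(x,y)^{1-\alpha}\,dx\,dy\le C(n)V.\tag{3.2}$$

*Proof.* Let $M(t)=|\Omega\cap B_t(x)|$. Apply (3.1) with $F_1=\Omega\setminus B_t(x)$ and $F_2=\emptyset$. For almost every $t$ this gives
$$cM^{(n-1)/n}\le P(\Omega\cap B_t(x))\le2M'+(n-1+2\Lambda)M.$$
Integration yields the density bound.

For (3.2) we argue as in [FKN]. If a totally geodesic hyperplane $\Pi$ cuts $\Omega$ into $\Omega^\pm$, then (3.1) gives $\gamma I(\Omega^+,\Omega^-)\le\mathcal H^{n-1}(\Omega\cap\Pi)$ for almost every $\Pi$. Integrate with respect to the invariant measure on hyperplanes. By the Crofton formulas [Sa], the right side integrates to a multiple of $V$, and the hyperplanes separating $x$ from $y$ have measure proportional to $d(x,y)$. ∎

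**Remark 3.** For $\alpha\le2$ and any $\gamma>0$ there is no minimizer of large volume $V=b(R)$. Indeed, $w(V)\le C(\gamma)V$ for $V\ge1$. Let $x$ be in the support of a minimizer. Every sphere $\partial B_t(x)$ with $t<R$ meets the support, since otherwise (3.1) fails for the two parts. The density bound then gives $\int_\Omega d(x,y)^{1-\alpha}dy\ge c(\gamma)\log R$. For large $R$ this contradicts (3.2).

## 4. Geodesic ball as the minimizer for $n\ge4$

In this section $n\ge4$, $k=\frac{n-3}2$ and $p=\frac{n+1}{n-3}$. For $t>0$, define $T_t(\rho,\omega)=(r,\omega)$ on $\{\rho>t\}$ by
$$\int_0^r\sinh^ks\,ds=\int_t^\rho\sinh^ks\,ds.$$
This map closes the hole left by removing $B_t$. It plays the role of the truncation $f\mapsto(f-c)_+$ of a Sobolev function.

**Lemma 4.1.** *The Jacobian $J_t$ of $T_t$ satisfies $(1-e^{-k(\rho-t)})^p\le J_t\le1$. If $X=\{t<\rho<t'\}$ with $t'\le\infty$, then*
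$$W(T_t(F\cap X))\le W(F;X),\qquad N(T_t(F\cap X))\le N(F\cap X).$$

*Proof.* The tangential stretch is $\tau=\sinh r/\sinh\rho<1$, and the radial stretch is $\tau^{-k}$. So $J_t=\tau^{(n+1)/2}=\tau^{kp}$. The function $g(r)=\int_0^r\sinh^k$ is log-concave and satisfies $g'\ge kg$. Hence
$$\tau^k=\frac{g'(r)}{g'(\rho)}\ge\frac{g(r)}{g(\rho)}=1-\frac{g(t)}{g(\rho)}\ge1-e^{-k(\rho-t)}.$$

We apply (2.3) to the image. The inner sphere collapses to a point and the outer sphere contributes nothing. Put $\lambda=\tau^{-k-1}\ge1$. The surface integrand pulls back to
$$\tau^{n-1}\Big(\sqrt{\nu_\rho^2+\lambda^2|\nu_T|^2}-\nu_\rho\Big)\le\tau^{n-1}\lambda^2(1-\nu_\rho)=1-\nu_\rho.$$
For the volume integrand, $e^{\rho-r}\le\tau^{-1}$ gives $\coth r-1\le\tau^{-2}(\coth\rho-1)$, and $J_t\le\tau^2$.

Finally, take two points at distance $d$, with tangential stretches $\tau$ and $\tau'$. By (2.1), the distance $\tilde d$ of their images satisfies $\sinh\frac{\tilde d}2\ge\sqrt{\tau\tau'}\sinh\frac d2$. So $\tilde d\ge\sqrt{\tau\tau'}\,d$. The integrand of $N$ is thus multiplied by at most $(\tau\tau')^{(n+1-\alpha)/2}\le1$. ∎

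**Proposition 4.2.** *If $n\ge4$ and $\gamma$ is small, every minimizer is a geodesic ball.*

*Proof.* Let $\Omega$ be a minimizer of volume $V=b(R)$. By Corollary 2.4 we may assume $R>R_0$. Put $V_0=e^{(n-1)R_0}$ and $\Lambda=e^{-2R_0}$, so that
$$V_0^\theta=\Lambda V_0,\qquad \gamma V_0R_0^{-\alpha}=c_0\Lambda.$$
Comparison with equal distant balls of volume between $b(R_0)/2$ and $b(R_0)$ gives $w(V)\le C\Lambda V$.

Let $o$ be any point of the support of $\chi_\Omega$, and put $M(t)=|\Omega\cap B_t|$. For $0\le s\le t$, apply (3.1) with $F_1=\Omega\cap B_s$ and $F_2=T_t(\Omega\setminus B_t)$. By (2.4) and Lemma 4.1,
$$W(\Omega;\{s\le\rho\le t\})+\gamma\big[N(\Omega)-N(\Omega\cap B_s)-N(\Omega\setminus B_t)\big]\le C\Lambda\int_s^\infty e^{-k(\rho-t)_+}\,dM(\rho).\tag{4.1}$$

*Step 1: there is volume comparable to $V_0$ within distance $2R_0+C$ of $o$.* With $s=0$, (4.1) gives
$$\zeta(M(t))+\gamma N(\Omega\cap B_t)\le C\Lambda G(t),\qquad G(t)=k\int_t^\infty M(\rho)e^{-k(\rho-t)}\,d\rho.\tag{4.2}$$
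For $t\ge1$ we have $M\ge c$ by Lemma 3.3, so $\zeta(M)\ge cM^\theta$. Thus $G(1)\ge c/\Lambda$ and $M\le C(\Lambda G)^{1+1/k}$.

The function $Y=e^{-kt}G$ satisfies $Y'=-ke^{-kt}M$. Hence $(Y^{-1/k})'\le C\Lambda^{1+1/k}e^t$ for $t\ge1$. Integrating up to $2R_0$ gives $Y(2R_0)\ge c/\Lambda$, that is, $G(2R_0)\ge cV_0$.

Let $t_0$ maximize $M(t)e^{-kt/2}$ on $[2R_0,\infty)$. Then
$$G(t_0)\le2M(t_0),\qquad cV_0\le G(2R_0)\le2M(t_0)e^{-k(t_0-2R_0)/2}.$$
On the other hand, (4.2) gives $\gamma M(t_0)^2(2t_0)^{-\alpha}\le C\Lambda M(t_0)$. So $M(t_0)\le CV_0(t_0/R_0)^\alpha$. Together these bounds imply
$$t_0\le2R_0+C,\qquad M(t_0)\ge cV_0,\qquad M(t)\le CV_0e^{k(t-t_0)/2}\quad(t\ge t_0).\tag{4.3}$$

*Step 2: the rest of $\Omega$ decays exponentially.* Put
$$U(t)=V_0^{-1}\int_t^\infty(R_0/\rho)^\alpha\,dM(\rho).$$
Let $t_0\le t\le3R_0$ and take $s=t$ in (4.1). The left side is at least
$$2\gamma M(t_0)\int_t^\infty(2\rho)^{-\alpha}dM\ge c\Lambda V_0U(t).$$
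Thus $V_0U(t)\le C\int_t^\infty e^{-k(\rho-t)}dM$. Since $\rho/R_0\le3+\rho-t$, there is a constant $a=a(n,\alpha)$ such that the part $\rho\ge t+a$ of this integral can be absorbed on the left. We obtain
$$V_0U(t)\le C\big(M(t+a)-M(t)\big)\le C'V_0\big(U(t)-U(t+a)\big).\tag{4.4}$$
By (4.3) and (4.4), $U(t_0)\le C$ and $U(t+a)\le(1-c)U(t)$. So for each $\varepsilon>0$, if $\gamma$ is small, there is $t_1\in[t_0,t_0+C(\varepsilon)]$ with $U(t_1)\le\varepsilon$.

*Step 3: the rest of $\Omega$ vanishes.* Let $t_0\le t\le3R_0-1$ and $0<h\le1$. Put $X=\{t<\rho<t+h+a\}$. By Lemma 4.1 and (4.4),
$$|T_t(\Omega\cap X)|\ge ch^pV_0U(t+h).$$
The isoperimetric inequality, Lemma 4.1 and (4.1) then give
$$\zeta\big(ch^pV_0U(t+h)\big)\le W(\Omega;X)\le C\Lambda V_0U(t).$$
Since $\zeta(m)\ge c\min\{m^\theta,m^{(n-1)/n}\}$, we have $\zeta(V_0z)\ge c\Lambda V_0z^{(n-1)/n}$ for $0\le z\le C$. Therefore
$$U(t+h)\le Ch^{-p}\,U(t)^{n/(n-1)}.$$
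Fix $\varepsilon=\varepsilon(n,\alpha)$ small. De Giorgi's iteration with $h=1,\frac12,\frac14,\dots$ gives $U(t_1+2)=0$.

*Conclusion.* We have shown that $\Omega\subset B_{2R_0+C}(o)$ for every $o$ in the support. So $\operatorname{diam}\Omega\le2R+C$. By (4.3) we also have $V\le CV_0$, so $R\le R_0+C$. Let $\delta=P(\Omega)-P(B_R)$. Proposition 2.3(2) and (2.10) give
$$0\ge\mathcal E(\Omega)-\mathcal E(B_R)\ge(1-C/R_0)\,\delta.$$
For small $\gamma$ this forces $\delta=0$, so $\Omega$ is a ball. ∎

## 5. Geodesic ball as the minimizer for $n=3$

**Proposition 5.1.** *If $n=3$, $\alpha\le\frac12$ and $\gamma$ is small, every minimizer is a geodesic ball.*

*Proof.* Suppose instead that along a sequence $\gamma\to0$ there are minimizers $\Omega$, of volume $V=b(R)$, which are not balls. By Corollary 2.4, $R\to\infty$. All limits below refer to this sequence, and we pass to subsequences freely.

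*Step 1: $\Omega$ is convex and nearly horospherical.* Since $b(R-1)\le V/2$, (3.2) gives $\gamma V\le CR^{\alpha-1}\to0$. If $|F|\le3V$, the potential $v_F(x)=\int_Fd(x,y)^{-\alpha}dy$ satisfies $|v_F|+|\nabla v_F|\le CV$. Also $w(V)\le\zeta(V)+\gamma\beta(V)=o(V)$. So (3.1) yields
$$W(\Omega)\le W(F)+o(1)\,|\Omega\Delta F|\qquad\text{whenever }|F|\le2V.$$
By the regularity theory for almost minimizers [Ma, Part III], $\partial\Omega$ is a $C^{1,1/2}$ surface whose mean curvature satisfies $|H-2|\le o(1)$. Since $H+2\gamma v_\Omega$ is constant, $H-2\to0$ also in the Lipschitz norm.

Choose any points of $\partial\Omega$ along the sequence, and move them to a fixed point. The sets converge locally to a set that minimizes $W$ under compactly supported changes. Its boundary is smooth. By $\varepsilon$-regularity and Schauder estimates, the boundaries converge in $C^2_{\rm loc}$.

Each boundary component of the limit is complete and stable, with $H=2$. It is noncompact, by comparison with a circumscribed sphere. Da Silveira's theorem [dS] states that a complete noncompact stable surface in $\mathbb H^3$ with constant mean curvature $H\ge2$ is a horosphere. Hence both principal curvatures of $\partial\Omega$ tend to $1$ uniformly.

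Each component of $\Omega$ is therefore locally convex, hence convex. By (3.1) there is only one component. So all the limits above are horoballs. Long chords of a horoball are almost normal to its boundary, and convexity gives:

$(*)$ For every $\varepsilon>0$ there is $T$ such that, eventually, every segment in $\overline\Omega$ of length at least $T$ starting at $x\in\partial\Omega$ makes an angle less than $\varepsilon$ with the inner normal at $x$.

Let $o\in\overline\Omega$ minimize $\int_\Omega d(o,y)\,dy$. Then $\int_\Omega\omega(y)\,dy=0$. If $o$ stayed at bounded distance from $\partial\Omega$, then by $(*)$ all but $o(V)$ of the volume would be seen from $o$ in an arbitrarily thin cone. This is impossible. So $\Omega=\{\rho<r(\omega)\}$ with $\min r\to\infty$. Applying $(*)$ to segments ending at $o$ gives $|\nabla r|/\sinh r\to0$ uniformly.

*Step 2: two functionals on $\mathbb S^2$.* Define $u$ by $b(r)=Ve^{2u}$. Then $\mu=e^{2u}\sigma$ is a probability measure with $\int\omega\,d\mu=0$. Since $b(r)=\pi(\sinh2r-2r)$,
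$$r=R+u+o(1),\qquad \nabla r=(1+O(re^{-2r}))\nabla u.$$
Put
$$A=\int|\nabla u|^2d\sigma,\qquad J=A+2\int u\,d\sigma,\qquad L=2\int u\,d\mu+2\iint\log S\,d\mu\,d\mu+1.$$
Note that $A>0$, because $\Omega$ is not a ball.

Gui and Moradifam [GM] proved that $\frac12A+2\int u\,d\sigma\ge0$ under these two constraints on $\mu$. With Jensen's inequality this gives
$$-\tfrac14A\le\int u\,d\sigma\le0,\qquad \tfrac12A\le J\le A.\tag{5.1}$$
The logarithmic Hardy–Littlewood–Sobolev inequality [Be, CL] states that $L\ge0$.

Let $\phi=-2\int\log S\,(e^{2u}-1)\,d\sigma$, so that $-\Delta\phi=e^{2u}-1$. Under $\sigma$ the variable $S^2$ is uniform on $[0,1]$, so $\int2\log S\,d\sigma=-1$. Hence $L=2\int u\,d\mu-\int|\nabla\phi|^2d\sigma$. Completing the square as in [DJ], we get
$$J-L=\Psi:=\int|\nabla(u-\phi)|^2d\sigma\ge0.\tag{5.2}$$

The function $e^{-r}$ has Lipschitz constant $o(1)$. So $u$ varies by $O(1)$ on the disc of radius $e^{-r(\omega)}$ about $\omega$. The mean of $u$ on a disc of radius $\varepsilon$ differs from $\int u\,d\sigma$ by at most $C\sqrt{A(1+|\log\varepsilon|)}$. With (5.1) this gives
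$$\|u\|_\infty\le C\big(1+A+\sqrt{AR}\big).\tag{5.3}$$

*The perimeter.* We have $P(\Omega)=4\pi\int\sinh r\sqrt{\sinh^2r+|\nabla r|^2}\,d\sigma$. The function $\xi(m)-2\pi\log m$ is convex, because $b(r)\le2\pi\sinh^2r$. Jensen's inequality therefore gives
$$4\pi\int\sinh^2r\,d\sigma\ge\xi(V)+4\pi\int u\,d\sigma.$$
Using $\sqrt{1+x}\ge1+\frac x2-\frac{x^2}8$, we obtain for $\delta=P(\Omega)-\xi(V)$
$$\delta\ge2\pi J-\eta,\qquad \eta=C\int\big(re^{-2r}|\nabla u|^2+e^{-2r}|\nabla u|^4\big)\,d\sigma=o(A).\tag{5.4}$$
In particular $A\le Cw(V)=o(V)$.

*The nonlocal term.* By (2.1),
$$d\le\rho+\rho'+2\log S+\log\big(1+2S^{-2}e^{-2\min\{\rho,\rho'\}}\big).$$
For fixed $(\rho',\omega')$, the integral of the last term over $B_{\rho'}$ is at most $C(1+\rho')^2$. The mean of $\rho$ over $B_r$ is $r-\frac12+o(1)$ as $r\to\infty$. So by (5.3) the mean of $d$ over $\Omega\times\Omega$ is at most
$$2R-2+L+o(1)+CA^2/V.$$

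On $B_R\times B_R$, the variable $2R-\rho-\rho'-2\log S$ has mean $2+o(1)$ and uniformly exponential tails. The mean of $d^{-2\alpha}$ there is bounded. So (2.2) and Taylor's formula give
$$V^2(2R)^{-\alpha}\le\beta(V)\le V^2(2R-2)^{-\alpha}\big(1+o(1/R)\big).\tag{5.5}$$
From now on write $\zeta=\zeta(V)$ and $q=\gamma\beta(V)/\zeta$. Jensen's inequality and $\alpha\le\frac12$ yield
$$\gamma N(\Omega)\ge\big(1-o(1/R)\big)\,q\zeta\,(1+z)^{-1/2},\qquad z=\frac{L+CA^2/V}{2R-2}.\tag{5.6}$$

*Step 3: $A=o(R)$ and $q\le2+o(1)$.* Put $x=J/(2R)$. By (2.5), (5.1), (5.2), (5.4) and (5.6),
$$w(V)\ge(1-o(1))\,\zeta\,\big[1+x+q(1+x)^{-1/2}\big].$$
The bracket is at least $3(q/2)^{2/3}$.

We have $q\le V$. If $q\to\infty$, comparison with $\lceil\sqrt q\rceil$ equal balls gives $w(V)\le C\sqrt q\,\zeta$, a contradiction. So $q$ and $x$ are bounded, and we may assume $q\to\bar q$ and $x\to\bar x$. Comparison with $k$ equal balls gives
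$$1+\bar x+\bar q(1+\bar x)^{-1/2}\le\min_{k\in\mathbb N}\Big(k+\frac{\bar q}k\Big)\le\sqrt{4\bar q+1}.$$
For the last inequality, choose $k$ with $k(k-1)\le\bar q\le k(k+1)$.

If $\bar q>2$, then $3(\bar q/2)^{2/3}>\sqrt{4\bar q+1}$, which is impossible. So $\bar q\le2$, and the choice $k=1$ then forces $\bar x=0$.

*Step 4: $\Psi\to0$.* By Step 3 and (5.3), $\|u\|_\infty=o(R)$. Hence $\|\nabla\phi\|_\infty\le e^{o(R)}$. Where $|\nabla u|\le2|\nabla\phi|$, the integrand of $\eta$ is at most $e^{-2R+o(R)}$. Elsewhere it is at most $o(1)|\nabla(u-\phi)|^2$. So (5.2) and (5.4) give
$$\delta\ge2\pi L+\pi\Psi-o(1).$$
Also $z\to0$, and $2\pi L=\zeta z+o(1)$ by (2.5). Using $(1+z)^{-1/2}\ge1-\frac z2$ in (5.6), we find
$$w(V)\ge\zeta\Big[1+q-\Big(\frac q2-1\Big)z\Big]+\pi\Psi-o(1).\tag{5.7}$$
Comparison with two equal balls and (5.5) give $w(V)\le\zeta(2+\frac q2)+C$. So $(\frac q2-1)(1-z)\le C/R$, and $q\le2+C/R$. Comparison with one ball gives $w(V)\le\zeta(1+q)$. Now (5.7) shows that $\pi\Psi\le Cz+o(1)\to0$.

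*Step 5: the contradiction.* By Lemma A.1, $A\to0$. By (5.1) and (5.4),
$$\delta\ge(\pi-o(1))A.\tag{5.8}$$

Crofton's formula shows that $d$ is of negative type. So $e^{-td}$ is positive definite for all $t>0$, and hence so is $d^{-\alpha}$. Writing $v$ for the radial function $v_{B_R}$, we get
$$\beta(V)-N(\Omega)\le2\int(\chi_{B_R}-\chi_\Omega)\,v\le2\int_{\Omega\Delta B_R}|v(\rho)-v(R)|.$$
On $\Omega\Delta B_R$ we have $\rho=R+o(R)$. In this range (2.2) gives
$$|v'|\le\alpha\int_{B_R}d^{-\alpha-1}\le(1+o(1))\,\alpha V(2R)^{-\alpha-1}.$$
Since $b'\ge2b$, we also have $|\rho-R|\le\frac12|\log(b(\rho)/V)|$. Integrating along rays and using $\alpha q\le1+o(1)$, we obtain
$$\gamma\big(\beta(V)-N(\Omega)\big)\le(2\pi+o(1))\int\big(2ue^{2u}-e^{2u}+1\big)\,d\sigma.$$

As $u\to0$ in $H^1$, the Moser–Trudinger inequality shows that the last integral equals $2\int u^2d\sigma+O(A^{3/2})$. It also shows, by the constraints on $\mu$, that the spherical harmonics of $u$ of degrees $0$ and $1$ are $O(A)$. Thus $\int u^2d\sigma\le(\frac16+o(1))A$, and
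$$\gamma\big(\beta(V)-N(\Omega)\big)\le\big(\tfrac{2\pi}3+o(1)\big)A.$$
With (5.8) this gives $\mathcal E(\Omega)>\mathcal E(B_R)$, contradicting minimality. ∎

## 6. Existence and nonexistence of minimizers

Let $\gamma$ be small and $m\le m_*$. If all the sets in Lemma 3.2 are balls, then Lemma 2.1(2) gives
$$E(m)=\sum_ie(|\Omega^i|)\ge e(m).\tag{6.1}$$

**Proof of Theorem 1.2.** By Propositions 4.2 and 5.1, every minimizer of any volume is a ball. For $m\le m_*$, (6.1) then shows that the ball of volume $m$ is a minimizer. For $m>m_*$ the ball is not a minimizer, by Lemma 2.1(1), so there is none. ∎

**Proof of Theorem 1.3.** By Lemma 2.1(1) it suffices to consider $\tau m_*\le m=b(R)\le m_*$. Here $\theta=0$ and $q_*=2$. So, as $\gamma\to0$, we have $R\to\infty$ and
$$2\tau^2-o(1)\le\gamma\beta(m)/\zeta(m)\le2+o(1).$$

We construct a dumbbell. Fix $\varepsilon>0$ and two points $p,p'$ at distance $2\varepsilon R$. Let $s=R-\sqrt R$, and let $Z$ be the $s$-neighbourhood of the segment $[p,p']$. Put
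$$F=Z\cup B_{R'}(p)\cup B_{R'}(p'),$$
with $R'$ chosen so that $|F|=m$. Then $R'=R+O(1)$. Both $Z$ and the intersection of the two balls have volume $o(m)$.

The set $Z$ consists of a tube and two half-balls. Therefore
$$W(Z)=\zeta(b(s))+2\varepsilon R\,a_n,\qquad a_2=2e^{-s},\quad a_3=\pi(1-e^{-2s}).$$
Each of the two balls meets $Z$ in a set containing a ball of radius $s$. Apply $W(G\cup G')\le W(G)+W(G')-W(G\cap G')$ twice, together with the isoperimetric inequality. By (2.5) we get
$$W(F)\le W(Z)+2\zeta(b(R'))-2\zeta(b(s))\le\Big(1+\frac{(n-2)\varepsilon}2+o(1)\Big)\zeta(m).$$

Pairs at distance at most $R/2$ contribute at most $Cme^{(n-1)R/2}=o(\beta(m))$ to $N(F)$. By (2.2), all but $o(m^2)$ of the pairs lying in the same ball are at distance at least $2R-o(R)$. Applying (2.2) about $p$ and then about $p'$, all but $o(m^2)$ of the pairs lying in different balls are at distance at least $2(1+\varepsilon)R-o(R)$. Hence
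$$N(F)\le\big(\tfrac12+\tfrac12(1+\varepsilon)^{-\alpha}+o(1)\big)\beta(m).$$

Combining the two estimates,
$$\frac{\mathcal E(F)-e(m)}{\zeta(m)}\le\frac{(n-2)\varepsilon}2-\tau^2\big(1-(1+\varepsilon)^{-\alpha}\big)+o(1).$$
For small fixed $\varepsilon$, the right side is eventually negative if $n=2$, or if $n=3$ and $2\alpha\tau^2>1$. So $E(m)<e(m)$. Taking $m=\tau m_*$, we see from (6.1) that one of the minimizers in Lemma 3.2 is not a ball. ∎

## Appendix A. A compactness lemma

**Lemma A.1.** *Let $u_j\in C^2(\mathbb S^2)$ satisfy $\int e^{2u_j}d\sigma=1$ and $\int\omega e^{2u_j}d\sigma=0$. Let $\phi_j$ solve $-\Delta\phi_j=e^{2u_j}-1$ with mean zero, and put $\psi_j=u_j-\phi_j$. If $\|\nabla\psi_j\|_2\to0$, then $\|\nabla u_j\|_2\to0$.*

*Proof.* It suffices to argue along a subsequence. In stereographic coordinates write $e^{2u_j}g_{\mathbb S^2}=e^{2U_j}|dx|^2$. Then $Y_j=U_j-\psi_j$ satisfies
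$$-\Delta Y_j=e^{2U_j},\qquad \int_{\mathbb R^2}e^{2U_j}=4\pi.$$
Translate and dilate the coordinates so that the largest mass of $e^{2U_j}$ on a unit disc equals $\pi$ and is attained on $D_1(0)$. Subtract from $\psi_j$ its mean over $D_1(0)$. Then $\psi_j\to0$ in $H^1_{\rm loc}$, and $e^{2\psi_j}\to1$ in every $L^p_{\rm loc}$.

On a unit disc write $Y_j=Y_j'+Y_j''$, where $Y_j'\ge0$ vanishes on the boundary and $Y_j''$ is harmonic. The Brezis–Merle inequality [BM, Theorem 1] bounds $\int e^{cY_j'}$ whenever $c$ times the mass in the disc stays below $4\pi$. So $\int e^{3Y_j'}\le C$. Since $Y_j''\le e^{2U_j}+|\psi_j|$, the functions $Y_j''$ are bounded above on smaller discs. Hence $e^{2U_j}$ is bounded in $L^{4/3}_{\rm loc}$, and $Y_j$ is locally bounded above.

The mass in $D_1(0)$ prevents $Y_j\to-\infty$. By Harnack's inequality and elliptic estimates, $Y_j$ converges locally uniformly to a solution of $-\Delta Y=e^{2Y}$ with finite mass. By Chen and Li [ChL], $e^{2Y}|dx|^2$ is a round metric of area $4\pi$. So no mass is lost, and $e^{2U_j}\to e^{2Y}$ in $L^1(\mathbb R^2)$.

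Thus $e^{2u_j}\sigma$ is $o(1)$-close in total variation to a Möbius image of $\sigma$. Its barycenter is $0$, so $e^{2u_j}\to1$ in $L^1(\sigma)$. The Green representation and Jensen's inequality now bound $e^{|\phi_j|}$ in every $L^p$.

Return to the original normalization of $\psi_j$. Since $\int\psi_j\,d\sigma=\int u_j\,d\sigma\le0$, the Moser–Trudinger inequality bounds $e^{\psi_j}$ in every $L^p$. So $e^{2u_j}$ is bounded in $L^4$ and tends to $1$ in $L^2$. Therefore $\nabla\phi_j\to0$ in $L^2$, and the same holds for $\nabla u_j$. ∎
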